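# ON LARGE VALUES OF THE ERROR TERM IN THE FOURTH MOMENT OF THE ZETA-FUNCTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_2(T)$ be the error term in the asymptotic formula for $\int_0^T|\zeta(\frac12+it)|^4\,\mathrm dt$. It is proved unconditionally that
$$E_2(T)=\Omega_\pm\bigl(T^{1/2}(\log\log\log T)^3\bigr).$$
Thus $T^{-1/2}E_2(T)$ is unbounded in both directions, which answers a question of Ivić and improves Motohashi's result $E_2(T)=\Omega_\pm(T^{1/2})$. The large values are localized, and the error term in short intervals is also treated. The proof rests on the evaluation of an exponential sum with cubes of central values of Hecke series, in a range where its phase is stationary.

## 1. Introduction

This paper is concerned with the oscillation of the function
$$E_2(T):=\int_0^T|\zeta(\tfrac12+it)|^4\,\mathrm dt-TP_4(\log T),\tag{1.1}$$
where $P_4$ is the polynomial of degree four for which $E_2(T)=o(T)$. We write $\log_2T=\log\log T$ and $\log_3T=\log\log\log T$. For positive $g$, the notation $f=\Omega_\pm(g)$ stands for $\limsup f/g>0$ and $\liminf f/g<0$.

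The behaviour of $E_2(T)$ is governed by the spectral theory of the modular group, for which we follow Motohashi [15]. Let $\frac14+\kappa_j^2$, with $0<\kappa_1\le\kappa_2\le\cdots$, be the eigenvalues of an orthonormal basis of Hecke–Maass cusp forms for $PSL(2,\mathbb Z)$. Denote by $\rho_j(1)$ the first Fourier coefficient of the $j$-th form and by $H_j(s)$ its Hecke series, and put
$$\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j},\qquad b_j=\alpha_jH_j^3(\tfrac12).$$
By the theorem of Katok and Sarnak [13] we have $b_j\ge0$. Ivić [8] proved that
$$\sum_{\kappa_j\le y}b_j=y^2P_3(\log y)+O\bigl(y^{5/4}\log^{37/4}y\bigr),\tag{1.2}$$
where $P_3$ is a cubic polynomial with leading coefficient $4/(3\pi^2)$. We shall also need Weyl's law (see [4, Chapter 11]) in the form
$$\sum_{\kappa_j\le y}1=\tfrac1{12}y^2+O(y\log y).\tag{1.3}$$

Ivić and Motohashi [11], [12] showed that, for some constant $C>0$,
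$$E_2(T)\ll T^{2/3}\log^CT,\qquad\int_0^TE_2^2(t)\,\mathrm dt\ll T^2\log^CT.\tag{1.4}$$
The powers of the logarithm have recently been lowered by Durkan, Palojärvi and Trudgian [1]. In the other direction, Ivić and Motohashi proved that $E_2(T)$ is not $o(T^{1/2})$, and Motohashi [14] sharpened this to
$$E_2(T)=\Omega_\pm(T^{1/2}).\tag{1.5}$$
Ivić [6] then showed that, for *some* constants $A>0$ and $B>1$, both inequalities $\pm E_2(t)>At^{1/2}$ have solutions in every interval $[T,BT]$ with $T$ large. These results leave open the possibility that $E_2(T)=O(T^{1/2})$. Problem 3 in Ivić's survey [9] asks whether
$$\limsup_{T\to\infty}\,|E_2(T)|\,T^{-1/2}=\infty.\tag{1.6}$$
We shall prove that this is so.

## 2. Statement of results

**THEOREM 1.** *For every sufficiently large $X$ there exist $T_+$ and $T_-$ in $[\exp(\sqrt{\log X}),X]$ such that, as $X\to\infty$, we have $T_+/T_-\to1$ and*
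$$E_2(T_\pm)=\pm\Bigl(\frac{32}{81\sqrt\pi}+o(1)\Bigr)T_\pm^{1/2}(\log_3X)^3.\tag{2.1}$$

Since $T_\pm\le X$ and $T_\pm\to\infty$, this gives at once the

**Corollary.** *We have*
$$E_2(T)=\Omega_\pm\bigl(T^{1/2}(\log_3T)^3\bigr).\tag{2.2}$$
*In particular* (1.6) *holds, and $T^{-1/2}E_2(T)$ is bounded neither above nor below.*

To explain the difficulty, recall that Motohashi's explicit formula [15] associates with $T^{-1/2}E_2(T)$ the formal series
$$\frac\pi{\sqrt2}\sum_{j=1}^\infty\alpha_jH_j^3(\tfrac12)\,\kappa_j^{-3/2}\cos\Bigl(\kappa_j\log\frac{4\mathrm eT}{\kappa_j}\Bigr).\tag{2.3}$$
The sum of its coefficients diverges. If the distinct $\kappa_j$ were known to be linearly independent over $\mathbb Q$, one could exploit this by Kronecker's theorem, but no such information is available. Dirichlet's theorem needs no hypothesis. However, it only brings the numbers $\kappa_j\log T$ close to multiples of $2\pi$, and leaves the rapidly turning phases $\kappa_j\log\kappa_j$ in place. In this respect (2.3) resembles the series $\sum n^{-1/2}\exp(icn\log n+inx)$ of Hardy and Littlewood [3].

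We use the fact that for $T=K/4$ the phase in (2.3) is stationary at $\kappa_j=K$. The terms with $\kappa_j-K\ll K^{1/2}$ then reinforce one another, and by (1.2) their sum has order $\log^3K$. This says nothing about $E_2(K/4)$, because (2.3) describes $E_2(T)$ only at frequencies much smaller than $T$. But it is a large value of a finite trigonometric sum in the variable $\log T$. It therefore recurs at very much larger $T$, where it can be detected in $E_2(T)$.

Several of the devices are classical. The use of Dirichlet's theorem for omega-results goes back to Hardy [2], and that of non-negative kernels for one-sided results to Ingham [5]. Portions of (2.3) were localized by Gaussian weights, with a Taylor expansion of the phase, by Ivić [10], who sought upper bounds in the range $T^\varepsilon\le\kappa_j\le T^{1/2-\varepsilon}$.

Our second result shows that the constant $A$ in Ivić's theorem, quoted after (1.5), may be taken as large as we please.

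**THEOREM 2.** *For every $A>0$ there is a $B>1$ such that, for $Y\ge Y_0(A)$, each of the two sets*
$$\{\,t\in[Y,BY]:\ \pm E_2(t)>At^{1/2}\,\}$$
*has measure $\gg_AY\log^{-C}Y$. Here $C$ is any constant for which the second bound in* (1.4) *holds.*

The proof gives no explicit dependence of $B$ on $A$. The last result shows that errors of this size already arise in short intervals.

**THEOREM 3.** *There is an absolute constant $\delta_0>0$ with the following property. If $X$ is sufficiently large and*
$$(\log_2X)^{-2/3}(\log_3X)^3\le\delta\le\delta_0,\tag{2.4}$$
*then there exist $T_+$ and $T_-$ in $[\exp(\sqrt{\log X}),X]$ such that*
$$E_2(T_\pm+\delta T_\pm)-E_2(T_\pm)=\pm T_\pm^{1/2}\Bigl(\frac8{3\sqrt\pi}\log^3\frac1\delta+O\Bigl(\log^2\frac1\delta\Bigr)\Bigr).\tag{2.5}$$

These theorems do not determine the true order of $E_2(T)$. They are compatible with the conjecture $E_2(T)\ll_\varepsilon T^{1/2+\varepsilon}$, and we do not claim that the factor $(\log_3T)^3$ is best possible.

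Section 3 contains the evaluation of the exponential sum and the Diophantine lemma. In Section 4 these are connected with $E_2(T)$ through Ivić's formula for its integral. The three theorems are proved in Sections 5, 6 and 7.

## 3. Technical preparation for the proofs

From now on $K$ exceeds a large absolute constant, and $G$ is a parameter with
$$\tfrac12K^{1/2}\log K\le G\le K^{1/2}\log K.\tag{3.1}$$
Implied constants are absolute unless otherwise indicated. A quantity will be called *negligible* if it is $O(K^{-10})$. From (1.2) we obtain
$$\sum_{\kappa_j\le y}b_j\kappa_j^{-3/2}\ll y^{1/2}\log^3y\quad(y\ge2),\qquad\sum_{|\kappa_j-K|\le G\log K}b_j\kappa_j^{-3/2}\ll\log^5K.\tag{3.2}$$
The first bound shows that, in a sum of the numbers $b_j\kappa_j^{-3/2}$ with the weight $\exp(-(\kappa_j-K)^2/G^2)$, the terms with $|\kappa_j-K|>G\log K$ are negligible. For the weight $\exp(-\kappa_j^2/G^2)$ the same is true of the terms with $\kappa_j>G\log K$.

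**Lemma 1.** *If* (3.1) *holds, then*
$$\sum_{j=1}^\infty b_j\kappa_j^{-3/2}\exp\Bigl(i\kappa_j\log\frac{\mathrm eK}{\kappa_j}-\frac{(\kappa_j-K)^2}{G^2}\Bigr)=\frac{8\sqrt{2\pi}}{3\pi^2}\,\mathrm e^{i(K-\pi/4)}\log^3K+O(\log^2K).\tag{3.3}$$

*Proof.* Put $I=[K-G\log K,\,K+G\log K]$ and
$$\varphi(y)=y\log\frac{\mathrm eK}y,\qquad\psi(y)=y^{-3/2}\mathrm e^{i\varphi(y)}\mathrm e^{-(y-K)^2/G^2}.$$
Let $D(y)$ be the error term in (1.2), and let $Q=2P_3+P_3'$, so that the derivative of $y^2P_3(\log y)$ is $yQ(\log y)$. Apart from a negligible error, the sum in (3.3) equals
$$\int_I\psi(y)\,yQ(\log y)\,\mathrm dy+\int_I\psi(y)\,\mathrm dD(y).\tag{3.4}$$
Since $\varphi'(y)=\log(K/y)$, we have on $I$
$$\psi'(y)\ll K^{-3/2}\Bigl(\frac1K+\frac{|y-K|}K+\frac{|y-K|}{G^2}\Bigr)\mathrm e^{-(y-K)^2/G^2}.$$
Hence $\int_I|\psi'(y)|\,\mathrm dy\ll K^{-3/2}(1+G^2/K)\ll K^{-3/2}\log^2K$. We integrate by parts in the second integral in (3.4). The boundary terms are negligible, and so this integral is
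$$\ll K^{-1/4}\log^{45/4}K\ll1.$$

In the first integral write $y=K+x$, where $|x|\le K^{1/2}\log^2K$. By Taylor's formula,
$$y^{-1/2}Q(\log y)=K^{-1/2}Q(\log K)\Bigl(1+O\Bigl(\frac{|x|}K\Bigr)\Bigr),\qquad\varphi(y)=K-\frac{x^2}{2K}+O\Bigl(\frac{|x|^3}{K^2}\Bigr).$$
Both $O$-terms are $\ll K^{-1/2}\log^6K$, and they contribute $O(K^{-1/2}\log^{10}K)$ to the integral. After they are removed, the integration may be extended to the real line with a negligible error. What remains is
$$K^{-1/2}Q(\log K)\,\mathrm e^{iK}\int_{-\infty}^\infty\exp\Bigl(-\Bigl(\frac1{G^2}+\frac i{2K}\Bigr)x^2\Bigr)\mathrm dx=\sqrt{2\pi}\,\mathrm e^{i(K-\pi/4)}Q(\log K)\Bigl(1-\frac{2iK}{G^2}\Bigr)^{-1/2}.$$
Here $K/G^2\ll\log^{-2}K$, and $Q$ is a cubic polynomial with leading coefficient $8/(3\pi^2)$. This proves (3.3). ∎

Let $\mathcal J$ be the set of those $j$ for which $\kappa_j\le G\log K$ or $|\kappa_j-K|\le G\log K$. By (1.3),
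$$N:=|\mathcal J|\ll K^{3/2}\log^2K.\tag{3.5}$$
We call a real number $\tau$ an *almost period* if
$$|\mathrm e^{i\kappa_j\tau}-1|\le\frac{2\pi}{[K]}\qquad(j\in\mathcal J).\tag{3.6}$$

**Lemma 2.** (i) *For every $\tau_0>0$ there is an almost period $\tau$ with*
$$\tau_0\le\tau\le\tau_0\exp\bigl(C_0K^{3/2}\log^3K\bigr),$$
*where $C_0$ is an absolute constant.*

(ii) *There is a number $\ell=\ell(K,G)$ such that every closed interval of length $\ell$ contains an almost period.*

*Proof.* Consider modulo $1$ the points $(m\tau_0\kappa_j/2\pi)_{j\in\mathcal J}$ with $m=0,1,\dots,[K]^N$. Two of them lie in the same cube of side $1/[K]$. Taking their difference and using (3.5), we obtain (i).

For (ii), put $\gamma(\tau)=(\mathrm e^{i\kappa_j\tau})_{j\in\mathcal J}$. Let $\mathcal U$ be the open subset of the $N$-dimensional torus defined by $|z_j-1|<2\pi/[K]$ for all $j\in\mathcal J$. The sets $\gamma(-s)\,\mathcal U$, with $s$ real, cover the closure of $\gamma(\mathbb R)$. By compactness, those with $|s|\le\ell/2$ already cover it, for some $\ell$. Thus for each real $\tau$ there is an $s$ with $|s|\le\ell/2$ and $\gamma(\tau+s)\in\mathcal U$. ∎

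## 4. Ivić's formula for the integral of $E_2(T)$

The only information on $\zeta(s)$ needed for Theorems 1 and 3 is the following result of Ivić [7] (see also [9]), which rests on Motohashi's explicit formula. For some constant $c>0$,
$$\begin{aligned}\int_0^TE_2(t)\,\mathrm dt={}&2T^{3/2}\,\mathrm{Re}\Bigl\{\sum_{j=1}^\infty\alpha_jH_j^3(\tfrac12)\frac{T^{i\kappa_j}R(\kappa_j)}{(\frac12+i\kappa_j)(\frac32+i\kappa_j)}\Bigr\}\\&+O\Bigl(T^{3/2}\exp\bigl(-c(\log T)^{3/5}(\log_2T)^{-1/5}\bigr)\Bigr),\end{aligned}\tag{4.1}$$
where
$$R(y)=\sqrt{\frac\pi2}\,\Bigl(2^{-iy}\,\frac{\Gamma(\frac14-\frac12iy)}{\Gamma(\frac14+\frac12iy)}\Bigr)^3\,\Gamma(2iy)\cosh\pi y.$$
For $y\ge1$, Stirling's formula gives
$$2^{-iy}\,\frac{\Gamma(\frac14-\frac12iy)}{\Gamma(\frac14+\frac12iy)}=\exp\Bigl(-iy\log\frac y{\mathrm e}+\frac{\pi i}4\Bigr)\bigl(1+O(y^{-1})\bigr),$$
$$\Gamma(2iy)\cosh\pi y=\frac12\sqrt{\frac\pi y}\,\exp\Bigl(2iy\log\frac{2y}{\mathrm e}-\frac{\pi i}4\Bigr)\bigl(1+O(y^{-1})\bigr).$$
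Consequently
$$c_j:=\frac{2b_jR(\kappa_j)}{\frac12+i\kappa_j}=\frac\pi{\sqrt2}\,b_j\kappa_j^{-3/2}\exp\Bigl(-i\kappa_j\log\frac{\kappa_j}{4\mathrm e}\Bigr)\bigl(1+O(\kappa_j^{-1})\bigr),\tag{4.2}$$
in agreement with (2.3). In particular $\sum|c_j|\kappa_j^{-1}$ converges, by (3.2).

We pass to the variable $u=\log T$ and set
$$f(u)=\mathrm e^{-u/2}E_2(\mathrm e^u),\qquad g(u)=\mathrm e^{-3u/2}\int_0^{\mathrm e^u}E_2(t)\,\mathrm dt,\qquad\Phi(u)=\mathrm{Re}\sum_{j=1}^\infty\frac{c_j\mathrm e^{i\kappa_ju}}{\frac32+i\kappa_j}.$$
The function $f$ is continuous and $\Phi$ is bounded. By differentiation and by (4.1),
$$f=g'+\tfrac32g,\qquad g(u)=\Phi(u)+O(\mathrm e^{-\sqrt u})\quad(u\ge1).\tag{4.3}$$

For real $\theta$ we introduce the non-negative kernel
$$k_\theta(v)=\frac G{2\sqrt\pi}\,\mathrm e^{-G^2v^2/4}\bigl(1+\cos(Kv-\theta)\bigr).$$
It satisfies $k_\theta(v)\le G$, and its Fourier transform is
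$$\hat k_\theta(y):=\int_{-\infty}^\infty k_\theta(v)\mathrm e^{iyv}\,\mathrm dv=\mathrm e^{-y^2/G^2}+\tfrac12\mathrm e^{i\theta}\mathrm e^{-(y-K)^2/G^2}+\tfrac12\mathrm e^{-i\theta}\mathrm e^{-(y+K)^2/G^2}.\tag{4.4}$$
To the first two terms there correspond the sums
$$L(u)=\mathrm{Re}\sum_{j=1}^\infty c_j\mathrm e^{i\kappa_ju}\mathrm e^{-\kappa_j^2/G^2},\qquad M(u)=\sum_{j=1}^\infty c_j\mathrm e^{i\kappa_ju}\mathrm e^{-(\kappa_j-K)^2/G^2}.\tag{4.5}$$
Note that $L$ depends on $G$ but not on $K$.

**Lemma 3.** *Assume* (3.1) *and put $h=K^{-1/2}$. Then, uniformly for $u\ge K$ and real $\theta$,*
$$\int_{-h}^hk_\theta(v)\,\mathrm dv=1+O(K^{-1}),\tag{4.6}$$
$$\int_{-h}^hf(u+v)k_\theta(v)\,\mathrm dv=L(u)+\tfrac12\mathrm{Re}\bigl(\mathrm e^{i\theta}M(u)\bigr)+O(1).\tag{4.7}$$

*Proof.* We have
$$k_\theta(v)+|k_\theta'(v)|\ll G(K+G^2|v|)\,\mathrm e^{-G^2v^2/4}.$$
The integral of the right-hand side over the real line is $O(K)$. Since $Gh\ge\frac12\log K$, its integral over $|v|\ge h$ is negligible, and so are the values $k_\theta(\pm h)$. Now (4.6) follows from (4.4) with $y=0$.

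By the first relation in (4.3), the integral in (4.7) equals
$$\Bigl[g(u+v)k_\theta(v)\Bigr]_{-h}^h+\int_{-h}^hg(u+v)\bigl(\tfrac32k_\theta(v)-k_\theta'(v)\bigr)\,\mathrm dv.$$
The first term is negligible, because $g$ is bounded on $[1,\infty)$. In the second we replace $g$ by $\Phi$, with an error $\ll K\mathrm e^{-\sqrt{u-1}}\ll1$. As $\Phi$ is bounded, we may then extend the integration to the real line with a negligible error. The series for $\Phi$ converges absolutely, and
$$\int_{-\infty}^\infty\mathrm e^{iyv}\bigl(\tfrac32k_\theta(v)-k_\theta'(v)\bigr)\,\mathrm dv=(\tfrac32+iy)\,\hat k_\theta(y).$$
Termwise integration therefore gives $\mathrm{Re}\sum_jc_j\mathrm e^{i\kappa_ju}\hat k_\theta(\kappa_j)$. The last term in (4.4) makes a negligible contribution to this sum, and (4.7) follows. ∎

We record two further consequences of Section 3. Let
$$u_0=\log(K/4),\qquad\theta_+=\tfrac14\pi-K,\qquad\theta_-=\theta_++\pi.\tag{4.8}$$
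By (4.2), (3.2) and Lemma 1,
$$M(u_0)=\frac8{3\sqrt\pi}\,\mathrm e^{i(K-\pi/4)}\log^3K+O(\log^2K).$$
Next, if $\tau$ is an almost period, then (3.6) and (3.2) show that replacing $u_0$ by $u_0+\tau$ changes each of the sums (4.5) by $O(K^{-1/2}\log^3K)$. Hence, for every almost period $\tau$,
$$L(u_0+\tau)=L(u_0)+O(1),\tag{4.9}$$
$$\mathrm{Re}\bigl(\mathrm e^{i\theta_\pm}M(u_0+\tau)\bigr)=\pm\frac8{3\sqrt\pi}\log^3K+O(\log^2K).\tag{4.10}$$

## 5. Proof of Theorem 1

The term $L(u_0)$ could be larger than the main term in (4.10), and we first choose $K$ so that it is not. Let $K_0$ be large, and fix $G=K_0^{1/2}\log K_0$. This determines the real continuous function $L$. For any real $a$,
$$\int_a^{a+1}L(u)\,\mathrm du\ll\sum_{j=1}^\infty|c_j|\kappa_j^{-1}\ll1,$$
uniformly in $G$. Take $a=\log(K_0/4)$. By the mean value theorem there is a $u_0\in[a,a+1]$ with $L(u_0)\ll1$. We define $K=4\mathrm e^{u_0}$, in accordance with (4.8). Then $K_0\le K\le\mathrm eK_0$, so that (3.1) holds.

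Combining (4.7), (4.9) and (4.10), we find that
$$\int_{-h}^hf(u+v)k_{\theta_\pm}(v)\,\mathrm dv=\pm\frac4{3\sqrt\pi}\log^3K+O(\log^2K)\tag{5.1}$$
whenever $u=u_0+\tau\ge K$ and $\tau$ is an almost period.

Now let $X$ be large, and take
$$K_0=(\log_2X)^{2/3}(\log_3X)^{-3}.\tag{5.2}$$
Then
$$K^{3/2}\log^3K\ll\log_2X\,(\log_3X)^{-3/2}=o(\log_2X).$$
Lemma 2(i), with $\tau_0=\sqrt{\log X}$, therefore provides an almost period $\tau$ with
$$\sqrt{\log X}\le\tau\le(\log X)^{3/4}.\tag{5.3}$$
For $u=u_0+\tau$ we have $u\ge K$ and $\sqrt{\log X}+1\le u\le\log X-1$.

The kernels $k_{\theta_\pm}$ are non-negative and $f$ is continuous. So (5.1), (4.6) and the mean value theorem yield points $v_\pm\in[-h,h]$ with
$$f(u+v_\pm)=\pm\frac4{3\sqrt\pi}\log^3K+O(\log^2K).$$
Put $T_\pm=\exp(u+v_\pm)$. These numbers lie in $[\exp(\sqrt{\log X}),X]$, and $T_+/T_-=1+O(K^{-1/2})$. Finally $\log K=(\frac23+o(1))\log_3X$ by (5.2), and
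$$\frac4{3\sqrt\pi}\Bigl(\frac23\Bigr)^3=\frac{32}{81\sqrt\pi}.$$
This gives (2.1). ∎

## 6. Proof of Theorem 2

Given $A$, we fix $K_0$, and choose $G$, $u_0$ and $K$ as at the beginning of Section 5. If $K_0$ is large enough in terms of $A$, then (5.1) and (4.6) give
$$\int_{-h}^h\bigl(\pm f(u+v)-A\bigr)k_{\theta_\pm}(v)\,\mathrm dv\ge1\tag{6.1}$$
whenever $u=u_0+\tau\ge K$ and $\tau$ is an almost period.

Let $\ell$ be as in Lemma 2(ii), and put $B=\mathrm e^{\ell+2}$. For $Y\ge\mathrm e^K$ there is such a $u$ in the interval $[\log Y+1,\ \log Y+1+\ell]$. Let $\mathcal E_\pm$ be the set of those $v\in[-h,h]$ for which $\pm f(u+v)>A$. The integrand in (6.1) is non-positive outside $\mathcal E_\pm$, and $k_{\theta_\pm}\le G$. Hence
$$G^{-1}\le\int_{\mathcal E_\pm}|f(u+v)|\,\mathrm dv.$$
By the Cauchy–Schwarz inequality and (1.4),
$$G^{-2}\le\operatorname{meas}(\mathcal E_\pm)\int_Y^{BY}E_2^2(t)\,t^{-2}\,\mathrm dt\ll_A\operatorname{meas}(\mathcal E_\pm)\log^CY.$$
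The map $v\mapsto\mathrm e^{u+v}$ sends $\mathcal E_\pm$ into the set in the theorem, and its derivative is at least $Y$. Since $G$ depends only on $A$, Theorem 2 follows. ∎

## 7. Proof of Theorem 3

This time we define $K$ and $G$ by
$$1+\delta=\mathrm e^{\pi/K},\qquad G=K^{1/2}\log K,$$
and we take $u_0$ and $\theta_\pm$ from (4.8). Then $K\asymp1/\delta$, so $K$ is large if $\delta_0$ is small. Consider
$$F(u):=\mathrm e^{-u/2}\bigl\{E_2\bigl((1+\delta)\mathrm e^u\bigr)-E_2(\mathrm e^u)\bigr\}=\mathrm e^{\pi/(2K)}f(u+\pi/K)-f(u).$$
We apply (4.7) at $u+\pi/K$ and at $u$. The effect is to multiply the $j$-th term of each sum in (4.5) by
$$m(\kappa_j),\qquad\text{where}\quad m(y)=\exp\Bigl(\frac\pi K\bigl(\tfrac12+iy\bigr)\Bigr)-1.$$
For $y\ge0$ we have
$$m(y)\ll\frac{1+y}K,\qquad m(y)=-2+O\Bigl(\frac{1+|y-K|}K\Bigr).$$
By the first of these estimates and (3.2), the sum arising from $L$ is
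$$\ll K^{-1}G^{3/2}\log^3K\ll1.$$
Thus no special choice of $K$ is needed here. By the second estimate and (3.2), the sum arising from $M$ equals
$$-2M(u)+O(K^{-1}G\log^6K)=-2M(u)+O(1).$$
It follows that, for $u\ge K$,
$$\int_{-h}^hF(u+v)k_\theta(v)\,\mathrm dv=-\mathrm{Re}\bigl(\mathrm e^{i\theta}M(u)\bigr)+O(1).\tag{7.1}$$

By (2.4) we have $K\ll(\log_2X)^{2/3}(\log_3X)^{-3}$. As in Section 5, there is therefore an almost period $\tau$ satisfying (5.3). We take $u=u_0+\tau$ and $\theta=\theta_\mp$ in (7.1), and use (4.10), (4.6) and the mean value theorem. This gives $v_\pm\in[-h,h]$ with
$$F(u+v_\pm)=\pm\frac8{3\sqrt\pi}\log^3K+O(\log^2K).$$
Since $\log K=\log(1/\delta)+O(1)$, the numbers $T_\pm=\exp(u+v_\pm)$ satisfy (2.5), and they lie in $[\exp(\sqrt{\log X}),X]$. ∎

## References

[1] B. Durkan, N. Palojärvi and T. Trudgian, The error term of the fourth moment of the Riemann zeta-function, arXiv:2506.16766.

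[2] G.H. Hardy, On Dirichlet's divisor problem, *Proc. London Math. Soc.* (2) **15** (1916), 1–25.

[3] G.H. Hardy and J.E. Littlewood, Some problems of Diophantine approximation: a remarkable trigonometrical series, *Proc. Nat. Acad. Sci. U.S.A.* **2** (1916), 583–586.

[4] D.A. Hejhal, The Selberg trace formula for $PSL(2,\mathbb R)$, Vol. 2, *Lecture Notes in Mathematics* **1001**, Springer, Berlin, 1983.

[5] A.E. Ingham, On two conjectures in the theory of numbers, *Amer. J. Math.* **64** (1942), 313–319.

[6] A. Ivić, The Mellin transform and the Riemann zeta-function, *Proceedings of the Conference on Elementary and Analytic Number Theory*, Vienna, 1996, 112–127.

[7] A. Ivić, On the integral of the error term in the fourth moment of the Riemann zeta-function, *Funct. Approx. Comment. Math.* **28** (2000).

[8] A. Ivić, On the moments of Hecke series at central points, *Funct. Approx. Comment. Math.* **30** (2002), 49–82.

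[9] A. Ivić, The fourth moment of the zeta-function, arXiv:math/0312117.

[10] A. Ivić, On exponential sums with Hecke series at central points, *Funct. Approx. Comment. Math.* **37** (2007).

[11] A. Ivić and Y. Motohashi, The mean square of the error term for the fourth power mean of the zeta-function, *Proc. London Math. Soc.* (3) **69** (1994), 309–329.

[12] A. Ivić and Y. Motohashi, On the fourth power moment of the Riemann zeta-function, *J. Number Theory* **51** (1995), 16–45.

[13] S. Katok and P. Sarnak, Heegner points, cycles and Maass forms, *Israel J. Math.* **84** (1993), 193–227.

[14] Y. Motohashi, A relation between the Riemann zeta-function and the hyperbolic Laplacian, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) **22** (1995), 299–313.

[15] Y. Motohashi, Spectral theory of the Riemann zeta-function, *Cambridge University Press*, Cambridge, 1997.
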